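\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\dw}{\,\mathrm{d}\omega}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bfseries On the Separation of Core and Crustal Geomagnetic
Potentials:\\[0.5ex] An Elementary Proof}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\textbf{Abstract.}
Baratchart and Gerhards proved that the magnetic potentials of the Earth's
core and crust are determined by their sum on an outer sphere, provided the
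crustal magnetization vanishes on an open part of the sphere that carries it.
They also identified all sources that produce zero data. Their argument rests
on the Hardy-Hodge decomposition. We prove the full theorem from the maximum
principle, the analyticity of harmonic functions, and the Weierstrass
approximation theorem. The main step compares the crustal potential at a point
and at its mirror image. This gives a $2\times2$ linear system, which separates
the normal component of the magnetization from its divergence. No spherical
harmonics, Hardy spaces, singular integrals, or boundary limits are needed.

\medskip
\textbf{Keywords.} Geomagnetic Field, Separation of Sources, Silent
Magnetizations, Inversion in a Sphere, Moments

\medskip
\textbf{AMS Subject Classification.} 31B20, 45Q05, 86A22
\end{quote}

\section{Introduction}

A satellite in orbit records the magnetic fields of the Earth's core and crust
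together. It is customary to assign the low spherical harmonic degrees to the
core and the high degrees to the crust, at the price of losing the large-scale
crustal field. Baratchart and Gerhards \cite{BG} showed that an exact
separation becomes possible once the crustal magnetization is known on some
open region, however small. After the contribution of that region has been
subtracted, the remaining magnetization is supported in a proper closed subset
of the Earth's surface. The aim of this paper is to give a short and elementary
proof of their theorem.

The model is the following. Write $\Sp_R=\{x\in\R^3:|x|=R\}$, let $\omega$
denote surface measure, and fix radii $0<R_1<R_0<R_2$. The crust is represented
by a magnetization $\m$ on a closed set $\Gamma\subset\Sp_{R_0}$, with potential
\begin{equation}\label{eq:crust}
 \Phi_0[\m](x)=\frac1{4\pi}\int_{\Gamma}
 \frac{(x-y)\cdot\m(y)}{|x-y|^3}\dw(y),\qquad x\in\R^3\setminus\Gamma.
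\end{equation}
The core is represented by a scalar function $h$ on $\Sp_{R_1}$, with potential
\begin{equation}\label{eq:core}
 \Phi_1[h](x)=\frac{|x|^2-R_1^2}{4\pi R_1}\int_{\Sp_{R_1}}
 \frac{h(y)}{|x-y|^3}\dw(y),\qquad |x|>R_1.
\end{equation}
Measurements are taken on $\Sp_{R_2}$. By linearity, the question of
separation comes down to the next problem.

\begin{prob}\label{prob}
Find all $\m\in L^2(\Gamma,\R^3)$ and $h\in L^2(\Sp_{R_1})$ for which
$\Phi_0[\m]+\Phi_1[h]=0$ on $\Sp_{R_2}$.
\end{prob}

For $\Gamma\neq\Sp_{R_0}$, the answer is that $h=0$ and $\m$ is tangential and
divergence-free \cite[Thm.~4.3]{BG}. (We use the numbering of the arXiv
versions throughout.) The proof in \cite{BG} has two parts. A brief
continuation argument shows that each of the two potentials vanishes. The real
work is to deduce from this what $\m$ and $h$ are. For $\m$, it involves Hardy
spaces of harmonic gradients, the Hardy-Hodge decomposition, and two density
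lemmas, drawing on \cite{ABLP}. For $h$, it involves the boundary values of
Poisson integrals.

We are not aware of another complete proof of the theorem, but the step
concerning $\m$ can be obtained in other ways. One can expand in a complete
system of vector spherical harmonics \cite{Ger,GIMW}, or use layer potentials
and their jump relations \cite{BGK}. The shortest alternative we know comes from
\cite[Prop.~2.1, Thm.~2.2]{BVHNS}. There, the singular integral
\eqref{eq:crust} is shown to be locally integrable across the support of $\m$,
and its distributional Laplacian is identified with the divergence of the
measure $\m\dw$. One must then pass from this spatial divergence to a normal
component and a surface divergence, and treat $h$ by a separate argument. Each
of these routes needs either the theory of spherical harmonics or an analysis
of the potentials where their kernels are singular.

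We keep the continuation argument of \cite{BG}, written out in full, and
replace everything else by two algebraic identities for $|x-y|$ with $y$ on a
sphere. The first compares $x$ with its mirror image and shows that the two
terms in the numerator of \eqref{eq:crust} integrate to zero separately. The
second turns the kernel $|x-y|^{-3}$ into a binomial series. A single moment
lemma then yields all three conclusions: $h$ vanishes, $\m$ is tangential, and
$\m$ is divergence-free. Every integral in the proof has a smooth kernel.

The identities themselves are classical. The first underlies Kelvin's method of
images, and the second is the passage from the Poincar\'e model to the Klein
model of the ball. Our use of the first is a spherical counterpart of the fact
that, for a planar magnetization as in \cite{BHLSW}, the normal and tangential
components generate potentials that are respectively odd and even across the
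plane. Proving uniqueness through moments is also a standard device. We have
not found these tools combined for Problem \ref{prob} in the literature.

Section \ref{sec:aux} fixes notation and proves the moment lemma. Section
\ref{sec:sep} contains the theorem and its consequences for field data and for
reconstruction. We close with a few comments in Section \ref{sec:conc}.

\section{Auxiliary Notation and Results}\label{sec:aux}

Functions on $\Gamma$ are extended by zero to $\Sp_{R_0}$. As in \cite{BG},
$\D_R$ is the space of tangential fields in $L^2(\Sp_R,\R^3)$ whose surface
divergence vanishes weakly, i.e., which are orthogonal to the surface gradients
of all smooth functions on $\Sp_R$. Such a function is the restriction of some
$\varphi\in C_c^\infty(\R^3)$, and its surface gradient is the tangential part
of $\nabla\varphi$. Hence a field $\dv\in L^2(\Sp_R,\R^3)$ lies in $\D_R$ if
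and only if
\begin{equation}\label{eq:D}
 y\cdot\dv(y)=0\ \text{ a.e.}\qquad\text{and}\qquad
 \int_{\Sp_R}\dv\cdot\nabla\varphi\dw=0
 \ \text{ for all }\varphi\in C_c^\infty(\R^3).
\end{equation}
The second condition then holds for every $\varphi$ that is smooth near
$\Sp_R$.

We use three textbook facts (see \cite[Ch.~1]{ABR} for the first two).
\begin{itemize}
\item[(M)] \emph{Maximum principle.} A harmonic function on $\R^3$ that tends
to zero at infinity is zero. So is a function that is continuous for
$|x|\ge R$, harmonic for $|x|>R$, zero on $\Sp_R$, and tends to zero at
infinity.
\item[(A)] \emph{Analyticity.} A harmonic function on a connected open set is
zero if it vanishes on a nonempty open subset.
\item[(W)] \emph{Weierstrass theorem.} For $\varphi\in C_c^\infty(\R^3)$, there
are polynomials $p_j$ with $p_j\to\varphi$ and $\nabla p_j\to\nabla\varphi$
uniformly on $\Sp_R$. (Approximate $\partial_1\partial_2\partial_3\varphi$
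uniformly on a large cube and integrate once in each variable.)
\end{itemize}

\begin{lem}\label{lem}
Let $g\in L^1(\Sp_R)$ and $\m\in L^1(\Sp_R,\R^3)$.
\begin{itemize}
\item[(a)] If $\displaystyle\int_{\Sp_R}\frac{g(y)}{|x-y|^3}\dw(y)=0$ whenever
$|x|>R$, then $g=0$ a.e.
\item[(b)] If $\displaystyle\int_{\Sp_R}\frac{x\cdot\m(y)}{|x-y|^3}\dw(y)=0$
whenever $|x|>R$, then $\displaystyle\int_{\Sp_R}\m\cdot\nabla\varphi\dw=0$ for
all $\varphi\in C_c^\infty(\R^3)$.
\end{itemize}
\end{lem}

\begin{proof}
For $|y|=R$, we have
\begin{equation}\label{eq:klein}
 |x-y|^2=(|x|^2+R^2)(1-z\cdot y),\qquad z=\frac{2x}{|x|^2+R^2},
\end{equation}
and $z$ ranges over $0<|z|<1/R$ as $x$ ranges over $|x|>R$. The binomial series
$(1-z\cdot y)^{-3/2}=\sum_{n\ge0}c_n(z\cdot y)^n$ has coefficients $c_n>0$ and
converges uniformly for $y\in\Sp_R$. Since $x$ is a positive multiple of $z$,
the hypotheses of (a) and (b) read, respectively,
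\[
 \sum_{n\ge0}c_n\int_{\Sp_R}g(y)\,(z\cdot y)^n\dw(y)=0,\qquad
 \sum_{n\ge0}\frac{c_n}{n+1}\int_{\Sp_R}
 \m(y)\cdot\nabla_y(z\cdot y)^{n+1}\dw(y)=0.
\]
Replacing $z$ by $tz$, $0<t<1$, gives power series in $t$, so every term
vanishes. Each term is a polynomial in $z$, and
$(z\cdot y)^n=\sum_{|\alpha|=n}\frac{n!}{\alpha!}z^\alpha y^\alpha$. Comparing
coefficients, we find for every multi-index $\alpha$ that
$\int g\,y^\alpha\dw=0$ in case (a), and $\int\m\cdot\nabla y^\alpha\dw=0$ in
case (b). By (W), we may replace $y^\alpha$ by any
$\varphi\in C_c^\infty(\R^3)$. This proves both assertions.
\end{proof}

\section{Separation of the Potentials}\label{sec:sep}

\subsection{Uniqueness}

\begin{defi}\label{def}
For $0<R_1<R_0<R_2$ and a closed set $\Gamma\subset\Sp_{R_0}$, let
\[
 \Phi^{R_1,R_0,R_2}:L^2(\Gamma,\R^3)\times L^2(\Sp_{R_1})\to L^2(\Sp_{R_2}),
 \qquad(\m,h)\mapsto\bigl(\Phi_0[\m]+\Phi_1[h]\bigr)\big|_{\Sp_{R_2}}.
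\]
\end{defi}

The dipole kernel and the Poisson kernel are harmonic in $x\neq y$. Therefore
$\Phi_0[\m]$ and $\Phi_1[h]$ are harmonic on the sets indicated in
\eqref{eq:crust} and \eqref{eq:core}. At infinity they are $O(|x|^{-1})$, and
their gradients are $O(|x|^{-2})$.

\begin{thm}[Baratchart and Gerhards]\label{thm}
In the setting of Definition \ref{def}, suppose that $\Gamma\ne\Sp_{R_0}$. Then
$\Phi^{R_1,R_0,R_2}$ has nullspace
\[
 N(\Phi^{R_1,R_0,R_2})=\{(\dv,0):\dv\in\D_{R_0},\ \supp\dv\subset\Gamma\}.
\]
\end{thm}

\begin{proof}
Let $(\m,h)$ lie in the nullspace, and write $\Phi_0=\Phi_0[\m]$ and
$\Phi_1=\Phi_1[h]$.

\emph{Step 1: both potentials vanish.} The open sets $\R^3\setminus\Gamma$ and
$\{|x|>R_1\}$ cover $\R^3$. Their intersection $\Omega$ is connected because
$\Gamma\ne\Sp_{R_0}$. The sum $\Phi_0+\Phi_1$ vanishes for $|x|\ge R_2$ by (M),
hence throughout $\Omega$ by (A). Thus $\Phi_0$ and $-\Phi_1$ patch together to
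a harmonic function on $\R^3$, which is zero by (M). That is, $\Phi_0=0$ off
$\Gamma$, and $\Phi_1=0$ for $|x|>R_1$.

\emph{Step 2: reflection.} For $|x|>R_0$, put $\kappa=R_0/|x|<1$ and
\[
 a(x)=\int_\Gamma\frac{x\cdot\m(y)}{|x-y|^3}\dw(y),\qquad
 b(x)=\int_\Gamma\frac{y\cdot\m(y)}{|x-y|^3}\dw(y).
\]
The mirror image $\kappa^2x$ of $x$ lies inside $\Sp_{R_0}$, and for $|y|=R_0$
it satisfies
\[
 |\kappa^2x-y|^2=\kappa^2\bigl(R_0^2-2x\cdot y+|x|^2\bigr)=\kappa^2|x-y|^2.
\]
Evaluating \eqref{eq:crust} at the two points, we obtain
\begin{equation}\label{eq:system}
 a(x)-b(x)=4\pi\,\Phi_0(x)=0,\qquad
 \kappa^2a(x)-b(x)=4\pi\kappa^3\,\Phi_0(\kappa^2x)=0.
\end{equation}
Since $\kappa^2\ne1$, it follows that $a(x)=b(x)=0$.

\emph{Step 3: moments.} By Lemma \ref{lem}(a), $\Phi_1=0$ gives $h=0$, and
$b=0$ gives $y\cdot\m(y)=0$ a.e. By Lemma \ref{lem}(b), $a=0$ gives the second
condition in \eqref{eq:D}. Hence $\m\in\D_{R_0}$, and $\supp\m\subset\Gamma$
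holds by assumption.

Conversely, let $\dv\in\D_{R_0}$ be supported in $\Gamma$, and let
$x\notin\Sp_{R_0}$. The function $\varphi(y)=1/|x-y|$ is smooth near
$\Sp_{R_0}$, so \eqref{eq:D} yields
\begin{equation}\label{eq:silent}
 4\pi\,\Phi_0[\dv](x)=\int_{\Sp_{R_0}}\dv\cdot\nabla\varphi\dw=0.
\end{equation}
In particular, $(\dv,0)$ lies in the nullspace.
\end{proof}

The separation statements \cite[Cor.~4.4, Thm.~4.5, Cor.~4.6]{BG} follow. For
data on the normal derivative $\partial_\nu$, we use the familiar observation
that $x\cdot\nabla\Phi$ is harmonic whenever $\Phi$ is.

\begin{cor}\label{cor:sep}
Let $\Gamma\ne\Sp_{R_0}$, and write $\Phi=\Phi_0[\m]+\Phi_1[h]$. The three
operators that map $(\m,h)$ to the restriction to $\Sp_{R_2}$ of $\Phi$, of
$\nabla\Phi$, and of $\partial_\nu\Phi$ all have the nullspace given in Theorem
\ref{thm}. Each of these restrictions therefore determines $h$, determines $\m$
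up to a member of $\D_{R_0}$, and determines $\Phi_0[\m]$ and $\Phi_1[h]$
individually.
\end{cor}

\begin{proof}
If $\partial_\nu\Phi=0$ on $\Sp_{R_2}$, and in particular if $\nabla\Phi=0$
there, then $x\cdot\nabla\Phi=0$ for $|x|\ge R_2$ by (M). So $\Phi$ is constant
along rays in this region. As it tends to zero at infinity, it vanishes on
$\Sp_{R_2}$, and Theorem \ref{thm} applies. The reverse inclusions follow from
\eqref{eq:silent}. For the last assertion, apply this and \eqref{eq:silent} to
the difference of two pairs with the same data.
\end{proof}

\begin{rem}
We have used only that $\m$ and $h$ are integrable. Theorem \ref{thm} and
Corollary \ref{cor:sep} thus remain true, with the same proofs, for $L^1$
densities and for finite measures, if \eqref{eq:D} is taken as the definition
of $\D_R$ in those classes.
\end{rem}

\subsection{Reconstruction}

The approximation results of \cite[Sec.~4.2]{BG} for core and crust depend only
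on the nullspace. For completeness, we recall the duality argument given there.

\begin{cor}\label{cor:rec}
Let $\Gamma\ne\Sp_{R_0}$, and let $T$ be one of the three operators in
Corollary \ref{cor:sep}. Let $\ell$ be a bounded linear functional on
$L^2(\Gamma,\R^3)$ that vanishes on the members of $\D_{R_0}$ supported in
$\Gamma$. For each $\varepsilon>0$, there is a square-integrable $f$ on
$\Sp_{R_2}$ (vector valued if $T$ is) such that
\[
 \bigl|\langle T[\m,h],f\rangle-\ell(\m)\bigr|\le\varepsilon\,\|(\m,h)\|
 \qquad\text{for all }(\m,h)\in L^2(\Gamma,\R^3)\times L^2(\Sp_{R_1}).
\]
\end{cor}

\begin{proof}
Write $\ell(\m)=\langle\m,\mathbf g\rangle$ with
$\mathbf g\in L^2(\Gamma,\R^3)$. By Corollary \ref{cor:sep}, $(\mathbf g,0)$
lies in $N(T)^\perp$, which is the closure of the range of $T^*$. Choose $f$
with $\|T^*f-(\mathbf g,0)\|\le\varepsilon$ and apply the Cauchy-Schwarz
inequality.
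\end{proof}

By \eqref{eq:silent}, one may take
$\ell(\m)=\langle\Phi_0[\m],g\rangle_{L^2(\Sp_{R_2})}$ for any
$g\in L^2(\Sp_{R_2})$. This includes the Fourier coefficients of the crustal
potential.

\subsection{Magnetizations on the Whole Sphere}

The hypothesis $\Gamma\ne\Sp_{R_0}$ entered only through the connectedness of
$\Omega$ in Step 1. It cannot be dropped, as was shown in
\cite[Sec.~4.3]{BG}. For example, take $\m=(0,0,1)^T$ on all of $\Sp_{R_0}$ and
$h(y)=-R_0^2\,y_3/R_1^3$. Then $\Phi_0[\m](x)=R_0^2\,x_3/|x|^3=-\Phi_1[h](x)$
for $|x|>R_0$.

\section{Conclusion}\label{sec:conc}

The uniqueness theorem for core and crustal potentials follows from harmonic
continuation, the linear system \eqref{eq:system}, and the Weierstrass theorem.
The last two steps exploit the spherical shape of the sources, so the methods
of \cite{BGK,BVHNS} remain the appropriate ones for other surfaces. The
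Hardy-Hodge decomposition also keeps its role in describing magnetizations
whose potential vanishes on just one side of the sphere. Our proof can do
without it because a gap in the support of $\m$ makes the potential vanish on
both sides.

\end{document}
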